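\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\title[Fixed-point algebras and the parallelogram law]{$C^*$-irreducible inclusions of fixed-point algebras via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

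\begin{abstract}
Let a discrete group $G$ and a finite group $H$ act by outer automorphisms on a unital simple \Cs{} $A$. Echterhoff and R\o rdam proved that all \Cs s between $A^H$ and $A\rtimes_r G$ are simple exactly when $G$ and $H$ meet trivially in $\mathrm{Out}(A)$. We give a short proof from first principles. The theorems of Kishimoto and Izumi used in the original argument are replaced by a single application of the parallelogram law.

The same method gives the Galois correspondence for the intermediate algebras when $H$ is abelian and the actions commute.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Following R\o rdam, \cite{Rordam}, a unital inclusion of \Cs s is called $C^*$-irreducible if every intermediate \Cs, the two given ones included, is simple. An outer action on a unital simple \Cs{} $A$ produces two such inclusions. For a discrete group $G$ there is $A\subseteq A\rtimes_r G$, by the work of Kishimoto, \cite{Kishimoto}, and for a finite group $H$ there is $A^H\subseteq A$, by the work of Izumi, \cite{Izumi}. In both cases the intermediate algebras correspond to subgroups, see \cite{Izumi} and Cameron--Smith, \cite{CS}.

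Echterhoff and R\o rdam, \cite[Theorem 3.3]{ER}, determined when the composite inclusion $A^H\subseteq A\rtimes_r G$ is $C^*$-irreducible. This happens if and only if its relative commutant is trivial, and if and only if $G$ and $H$ meet trivially in $\mathrm{Out}(A)$, the condition found for subfactors by Bisch and Haagerup, \cite{BH}. Their proof depends on two substantial results. One is Kishimoto's \cite[Lemma 3.2]{Kishimoto}, which rests on the spectral theory of automorphisms. The other is Izumi's \cite[Corollary 6.6]{Izumi}, which rests on index theory. The proof also uses simplicity of $A^H$, obtained from Rosenberg's description of $A^H$ as a corner of $A\rtimes H$, \cite{Rosenberg}.

Later work has put the theorem in a wider context. Hern\'andez Palomares and Mukohara, \cite{HPM}, extend Kishimoto's result to endomorphisms of finite index, and deduce that irreducible $C^*$-discrete inclusions of a separable simple algebra are $C^*$-irreducible. Kwa\'sniewski and Meyer, \cite{KM}, treat regular inclusions, which covers commuting actions with $H$ abelian. They use aperiodicity, a bimodule form of Kishimoto's condition, together with a separation theorem going back to Magajna.

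In this paper we prove the theorem of Echterhoff and R\o rdam, for arbitrary $A$, $G$ and $H$ as above, without any of these tools. We need only functional calculus and the basic properties of reduced crossed products, \cite[Section 4.1]{BO}. The idea is to work with averages $x\mapsto\sum_i v_i^*xv_i$, where $v_i\in A$ and $\sum_i v_i^*v_i=1$. Simplicity of $A$ lets us average a positive element of $A$ until it almost dominates its own norm. As a result, the parallelogram law yields the same estimate for the operator norm as it does in Hilbert space. If a unitary $u$ normalizes $A$, the closure of the set of averages of an element of $Au$ therefore has a unique point of least norm. That point commutes with $A$, so it is zero if $u$ implements an outer automorphism. One summation over $H$ then finishes the proof.

Several ingredients come from elsewhere. Finding a fixed point by minimizing a Hilbert space norm is classical, see Birkhoff, \cite{Birkhoff}, and, for finite von Neumann algebras, Christensen, \cite{Christensen}. Our averages are the $C^*$-convex combinations studied, for instance, by Magajna, \cite{Magajna}. Related averaging properties of automorphisms were obtained by Popa, \cite{Popa}, Cameron and Smith, \cite{CS}, and R\o rdam, \cite{RordamDix}, and the \emph{statement} of our Lemma~\ref{lem:key} for the bimodules $Au$ can be deduced from Kishimoto's lemma. The summation over $H$ is adapted from \cite[Lemma 3.2]{ER}, whose general form is credited there to Izumi. What we believe to be new is the proof of Lemma~\ref{lem:key}, and the observation that unital averages make any prior knowledge of $A^H$ unnecessary.

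Section~\ref{sec:average} contains the averaging argument, and Section~\ref{sec:main} completes the proof of the main theorem. In Section~\ref{sec:galois} we use the same argument to recover the Galois correspondence of \cite{ER}. Section~\ref{sec:examples} has some examples concerning the hypotheses.

\section{Averaging over a simple subalgebra}\label{sec:average}

\noindent In this section $B\subseteq M$ is a unital inclusion of \Cs s, and $B$ is simple. A \emph{$B$-average} is a map $\varphi\colon M\to M$ of the form
$$\varphi(x)=\sum_{i=1}^n v_i^*xv_i,\qquad\text{where } v_1,\dots,v_n\in B \text{ and } \sum_{i=1}^n v_i^*v_i=1.$$
Compositions and convex combinations of $B$-averages are $B$-averages. If $V$ is the column with entries $v_i$, then $\varphi(x)=V^*(x\otimes 1_n)V$, with $V^*V=1$ and hence $VV^*\le 1$. Thus $\varphi$ is unital, positive and contractive, and
\begin{equation}\label{eq:schwarz}
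\varphi(x)^*\varphi(x)\le\varphi(x^*x),\qquad x\in M.
\end{equation}
We begin with a well-known consequence of simplicity.

\begin{lemma}\label{lem:simple}
If $b\in B$ is positive and $0\le c<\|b\|$, then $\varphi(b)\ge c1$ for some $B$-average $\varphi$.
\end{lemma}

\begin{proof}
The element $f=(b-c1)_+$ is non-zero, and $fbf\ge cf^2$. As $B$ is simple and unital, we can write $1=\sum_{i=1}^n p_i^*f^2q_i$ with $p_i,q_i\in B$. Then $h=\sum_i(p_i+q_i)^*f^2(p_i+q_i)\ge 2\cdot 1$ is invertible. The elements $v_i=f(p_i+q_i)h^{-1/2}$ satisfy $\sum_i v_i^*v_i=1$ and $\sum_i v_i^*bv_i\ge c1$.
\end{proof}

\noindent Call a closed subspace $X\subseteq M$ an \emph{outer $B$-bimodule} if
$$BXB\subseteq X,\qquad x^*x\in B\ \text{ for all } x\in X,\qquad B'\cap X=\{0\}.$$
The next lemma takes the place of Kishimoto's lemma.

\begin{lemma}\label{lem:key}
Let $x$ belong to an outer $B$-bimodule $X$, and let $\ep>0$. Then $\|\varphi(x)\|<\ep$ for some $B$-average $\varphi$.
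\end{lemma}

\begin{proof}
Let $K\subseteq X$ be the norm closure of $\{\varphi(x):\varphi\text{ a $B$-average}\}$. It is convex and invariant under all $B$-averages. Put $\delta=\inf_{y\in K}\|y\|$. We claim that
\begin{equation}\label{eq:parallelogram}
\tfrac14\|y-z\|^2\le\tfrac12\big(\|y\|^2+\|z\|^2\big)-\delta^2,\qquad y,z\in K.
\end{equation}
This is clear if $y=z$. Otherwise put $m=\frac12(y+z)\in K$, $d=\frac12(y-z)\in X$ and $r=\frac12(\|y\|^2+\|z\|^2)$. By the parallelogram law,
$$m^*m+d^*d=\tfrac12(y^*y+z^*z)\le r1.$$
Let $0\le c<\|d\|^2$. Since $d^*d\in B$, Lemma~\ref{lem:simple} gives a $B$-average $\varphi$ with $\varphi(d^*d)\ge c1$. By \eqref{eq:schwarz},
$$\varphi(m)^*\varphi(m)\le\varphi(m^*m)\le r1-\varphi(d^*d)\le(r-c)1.$$
As $\varphi(m)\in K$, we get $\delta^2\le r-c$. Letting $c\to\|d\|^2$ proves \eqref{eq:parallelogram}.

By \eqref{eq:parallelogram}, every sequence in $K$ whose norms tend to $\delta$ is Cauchy, and $K$ contains exactly one element $y_0$ of norm $\delta$. For each unitary $w\in B$, the element $w^*y_0w\in K$ also has norm $\delta$, and so equals $y_0$. Since the unitaries span $B$, we have $y_0\in B'\cap X=\{0\}$. Hence $\delta=0$.
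\end{proof}

\begin{proposition}\label{prop:average}
Let $x_1,\dots,x_k$ belong to the closed linear span of the outer $B$-bimodules in $M$, let $b\in B$ be positive with $\|b\|>1$, and let $\ep>0$. Then there is a $B$-average $\varphi$ such that
$$\varphi(b)\ge 1\qquad\text{and}\qquad\|\varphi(x_j)\|<\ep,\quad j=1,\dots,k.$$
\end{proposition}

\begin{proof}
Averages are linear contractions. Approximating each $x_j$ by a finite sum, listing the summands separately and decreasing $\ep$, we may therefore assume that each $x_j$ lies in an outer $B$-bimodule $X_j$.

Choose $\varphi_0$ with $\varphi_0(b)\ge1$ by Lemma~\ref{lem:simple}. Given $\varphi_{j-1}$, apply Lemma~\ref{lem:key} to $\varphi_{j-1}(x_j)\in X_j$ to get a $B$-average $\psi$ for which $\varphi_j=\psi\circ\varphi_{j-1}$ satisfies $\|\varphi_j(x_j)\|<\ep$. The inequalities obtained earlier persist, because $\psi$ is unital, positive and contractive. Take $\varphi=\varphi_k$.
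\end{proof}

\section{$C^*$-irreducibility of a fixed-point algebra in a crossed product}\label{sec:main}

\noindent For an action $\alpha$ of a discrete group $G$ on a unital \Cs{} $A$, we write $u_g$ for the canonical unitaries in $A\rtimes_{\alpha,r}G$, and $E\colon A\rtimes_{\alpha,r}G\to A$ for the canonical faithful conditional expectation. For every $x$, the element $x-E(x)$ lies in the closed linear span of the spaces $Au_g$ with $g\ne e$. The reduced crossed product by a subgroup embeds canonically in $A\rtimes_{\alpha,r}G$.

\begin{lemma}\label{lem:outer}
Let $A\subseteq M$ be a unital inclusion with $A$ simple. If a unitary $u\in M$ implements an outer automorphism of $A$, then $Au$ is an outer $A$-bimodule.
\end{lemma}

\begin{proof}
Only $A'\cap Au=\{0\}$ requires proof. Suppose that $z=au$ commutes with $A$ and has norm one. Then $z^*z$ and $zz^*$ lie in the centre of $A$, which is $\CC1$. So $z$ is unitary, and hence so is $a$. But then $u=a^*z$ implements the inner automorphism $\Ad a^*$ of $A$, a contradiction.
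\end{proof}

\noindent We can now prove the main theorem. If $\beta$ is faithful, the only exception in (iii) is $(g,t)=(e,e)$, and the statement is exactly \cite[Theorem 3.3]{ER}. Faithfulness is tacitly assumed there, cf.\ Example~\ref{ex:faithful}.

\begin{theorem}[Echterhoff--R\o rdam]\label{thm:main}
Let $\alpha\colon G\to\Aut(A)$ and $\beta\colon H\to\Aut(A)$ be actions on a unital simple \Cs{} $A$, where $G$ is discrete and $H$ is finite. The following are equivalent:
\begin{enumerate}
\item $A^H\subseteq A\rtimes_{\alpha,r}G$ is $C^*$-irreducible,
\item $(A^H)'\cap(A\rtimes_{\alpha,r}G)=\CC1$,
\item $\alpha_g\circ\beta_t$ is outer for all $(g,t)\in G\times H$, except when $g=e$ and $\beta_t=\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to $H/\ker\beta$ changes none of the conditions, so we assume that $\beta$ is faithful. The first two implications are routine, and follow \cite{Rordam} and \cite{ER}.

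(i) $\Rightarrow$ (ii). A self-adjoint element $z$ of the relative commutant is central in the simple unital algebra $C^*(A^H,z)$, and is therefore a scalar.

(ii) $\Rightarrow$ (iii). Suppose that $\alpha_g\circ\beta_t=\Ad w$ for a unitary $w\in A$. Then $u_gbu_g^*=wbw^*$ for $b\in A^H$, so $w^*u_g$ is a scalar by (ii). This forces $g=e$ and $w\in\CC1$, whence $\beta_t=\id$.

(iii) $\Rightarrow$ (i). Let $J$ be a non-zero closed ideal in an intermediate \Cs{} $D$, and let $x\in J$ be non-zero and positive. As $E$ is faithful, we can scale $x$ so that $a=E(x)$ has norm greater than $1$. We shall find $b_1,\dots,b_n\in A^H$ such that $\sum_i b_i^*xb_i$ is invertible. This element belongs to $J$, so it will follow that $J=D$.

Together, $\alpha$ and $\beta$ define an action of the free product $G*H$ on $A$. We compute in $M=A\rtimes_r(G*H)$, which contains $A\rtimes_{\alpha,r}G$ as well as unitaries $u_t$ implementing $\beta_t$, for $t\in H$. For $s,t\in H$ put
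$$x_{s,t}=\begin{cases}u_s^*\,x\,u_t, & s\ne t,\\ u_s^*(x-a)u_s, & s=t.\end{cases}$$
Then $x_{s,t}$ lies in the closed linear span of the spaces $Au_s^*u_gu_t$, where $g$ runs over the elements of $G$ with $(g,ts^{-1})\ne(e,e)$. For such $g$, the unitary $u_s^*u_gu_t$ implements the automorphism
$$\beta_s^{-1}\circ(\alpha_g\circ\beta_{ts^{-1}})\circ\beta_s,$$
which is outer by (iii). By Lemma~\ref{lem:outer} and Proposition~\ref{prop:average}, with $B=A$, there is an $A$-average $\varphi=\sum_{i=1}^n v_i^*(\,\cdot\,)v_i$ such that
$$\varphi(a)\ge1\qquad\text{and}\qquad\|\varphi(x_{s,t})\|<|H|^{-2},\quad s,t\in H.$$
Put $b_i=\sum_{t\in H}\beta_t(v_i)=\sum_{t\in H}u_tv_iu_t^*\in A^H$. Then
\begin{align*}
\sum_{i=1}^n b_i^*xb_i&=\sum_{s,t\in H}u_s\,\varphi(u_s^*xu_t)\,u_t^*\\
&=\sum_{s\in H}u_s\,\varphi(u_s^*au_s)\,u_s^*\;+\sum_{s,t\in H}u_s\,\varphi(x_{s,t})\,u_t^*.
\end{align*}
In the last line, the first sum has positive terms, and its term for $s=e$ is $\varphi(a)\ge1$. The second sum has norm less than $1$. Hence $\sum_i b_i^*xb_i$ is invertible in $M$, and therefore in $D$.
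\end{proof}

\begin{remark}
For trivial $H$, the proof gives Kishimoto's simplicity theorem, \cite[Theorem 3.1]{Kishimoto}, for unital $A$. For trivial $G$, it gives simplicity of $A^H$ and $C^*$-irreducibility of $A^H\subseteq A$. These facts, which are inputs in \cite{ER}, are thus consequences here. In \cite{ER} one compresses $x$ by a single element of $A^H$, and then needs simplicity of $A^H$ to return to an invertible element. Averages are unital, so the inequality $\varphi(a)\ge1$ is never lost.
\end{remark}

\section{The Galois correspondence for commuting actions}\label{sec:galois}

\noindent We now derive the classification of intermediate algebras in \cite[Theorem 4.6 (iii)]{ER}, where it is obtained from Takai duality and the theorem of Cameron and Smith. See \cite[Theorem 5.17]{KM} for a more general result, which also proceeds by way of spectral subspaces.

In the setting of Theorem~\ref{thm:main}, assume that $H$ is abelian, that $\alpha$ and $\beta$ commute, and that $\alpha_g\circ\beta_t$ is outer for all $(g,t)\ne(e,e)$. Put $B=A^H$, $M=A\rtimes_{\alpha,r}G$ and $\Gamma=\widehat H\times G$. For $\gamma=(\chi,g)\in\Gamma$ and $x\in M$ define
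\begin{gather*}
A_\chi=\{a\in A:\beta_t(a)=\chi(t)a\text{ for all }t\in H\},\qquad M_\gamma=A_\chi u_g,\\
P_\gamma(x)=\frac1{|H|}\sum_{t\in H}\overline{\chi(t)}\,\beta_t\big(E(xu_g^*)\big)u_g .
\end{gather*}
Since the actions commute, $M_\gamma M_{\gamma'}\subseteq M_{\gamma\gamma'}$ and $M_\gamma^*=M_{\gamma^{-1}}$. The spaces $M_\gamma$ span a dense subalgebra of $M$, and $M_e=B$. Each $P_\gamma$ is a contractive projection onto $M_\gamma$ that vanishes on the other spaces $M_{\gamma'}$. These projections separate the points of $M$, as the Fourier coefficients $E(xu_g^*)$ do, and $P=P_e$ is a faithful conditional expectation onto $B$.

By Theorem~\ref{thm:main}, $B$ is simple and $B'\cap M=\CC1$. Hence $M_\gamma$ is an outer $B$-bimodule for $\gamma\neq e$, and Proposition~\ref{prop:average} applies to all elements of $\ker P$.

\begin{lemma}\label{lem:saturated}
We have $M_\gamma M_{\gamma'}\ne\{0\}$ for all $\gamma,\gamma'\in\Gamma$.
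\end{lemma}

\begin{proof}
If $M_\gamma\ne\{0\}$, the span of $M_\gamma^*M_\gamma$ is a non-zero ideal in $B$, and so contains $1$. Hence $M_\gamma M_{\gamma'}\ne\{0\}$ whenever both factors are non-zero. In particular, $\{\chi:A_\chi\ne\{0\}\}$ is a subgroup of $\widehat H$. Its annihilator in $H$ acts trivially on $A=\sum_\chi A_\chi$, and is therefore trivial. So the subgroup is $\widehat H$, and all $M_\gamma$ are non-zero.
\end{proof}

\begin{theorem}[Echterhoff--R\o rdam]\label{thm:galois}
Under the assumptions above, the map
$$L\mapsto M_L=\overline{\mathrm{span}}\,\{M_\gamma:\gamma\in L\}$$
is a bijection from the subgroups of $\widehat H\times G$ onto the intermediate \Cs s of $A^H\subseteq A\rtimes_{\alpha,r}G$. If $L=L_1\times L_2$, then $M_L=A^{L_1^\perp}\rtimes_{\alpha,r}L_2$, where $L_1^\perp\subseteq H$ is the annihilator of $L_1$.
\end{theorem}

\begin{proof}
Each $M_L$ is an intermediate \Cs, and it determines $L$, since $P_\gamma(M_L)\ne\{0\}$ exactly when $\gamma\in L$. The last assertion holds because $A^{L_1^\perp}=\sum_{\chi\in L_1}A_\chi$. Let $D$ be any intermediate \Cs, and put $L=\{\gamma:P_\gamma(D)\ne\{0\}\}$.

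We first show that $M_\gamma\subseteq D$ for $\gamma\in L$. Choose $x\in D$ such that $y=P_\gamma(x)$ has norm greater than $1$, and put $b=P(xy^*)=yy^*$. Given $\ep>0$, Proposition~\ref{prop:average} provides a $B$-average $\varphi=\sum_i v_i^*(\,\cdot\,)v_i$ with $\varphi(b)\ge1$ and $\|\varphi(xy^*-b)\|<\ep$. For $z\in M_\gamma$ we have $y^*v_iz\in B$, so
$$\varphi(b)^{-1}\varphi(xy^*)z=\sum_i\varphi(b)^{-1}v_i^*\,x\,(y^*v_iz)\in D.$$
This element is within $\ep\|z\|$ of $z$, and hence $z\in D$. By Lemma~\ref{lem:saturated} it follows that $L$ is a subgroup, and $M_L\subseteq D$.

For the reverse inclusion we use the standard conditional expectation onto $M_L$, whose construction we recall. For a finite sum $x=\sum_\gamma x_\gamma$ with $x_\gamma\in M_\gamma$, put $Q(x)=\sum_{\gamma\in L}x_\gamma$. If $z\in M_L$, then $Q(x)z$ and $(x-Q(x))z$ are orthogonal for the inner product $\langle z_1,z_2\rangle=P(z_1^*z_2)$, so
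$$\langle Q(x)z,Q(x)z\rangle\le\langle xz,xz\rangle\le\|x\|^2\langle z,z\rangle.$$
As $P$ is faithful, $M_L$ acts faithfully, hence isometrically, on its Hilbert $B$-module completion. Thus $\|Q(x)\|\le\|x\|$, and $Q$ extends to a contraction $M\to M_L$. Moreover, $P_\gamma\circ Q$ equals $P_\gamma$ for $\gamma\in L$ and is zero otherwise. For $x\in D$, all the $P_\gamma$ therefore vanish on $x-Q(x)$, so $x=Q(x)\in M_L$.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent We close with three examples that explain the form of the statements above.

\begin{example}\label{ex:faithful}
Let $G$ be trivial, and let $H=\ZZ_2$ act trivially on $A$. The inclusion is then $A\subseteq A$, so (i) and (ii) of Theorem~\ref{thm:main} hold, although $\beta_t$ is inner for $t\ne e$. The elements of $\ker\beta$ must therefore be excepted in (iii).
\end{example}

\begin{example}
Lemma~\ref{lem:key} fails without simplicity. Let $\theta$ be the automorphism of $B=C(\TT)$ induced by complex conjugation on $\TT$, and let $u\in B\rtimes_\theta\ZZ_2$ be the implementing unitary. Then $B'\cap Bu=\{0\}$, since there are only two fixed points. But every average of $u$ has the form $\big(\sum_i v_i^*\theta(v_i)\big)u$, and the function in parentheses takes the value $1$ at these points.
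\end{example}

\begin{example}
Convex combinations of unitary conjugates do not suffice in Lemma~\ref{lem:key}. In \cite[Section 2]{RordamDix}, R\o rdam exhibits an outer automorphism $\theta$ of a UHF-algebra $B$ such that, for the canonical unitary $u\in B\rtimes_\theta\ZZ$, the closed convex hull of $\{w^*uw:w\in B\text{ unitary}\}$ does not contain $0$. The step of our proof that needs general averages is Lemma~\ref{lem:simple}, as unitary averages preserve the trace.
\end{example}

\end{document}
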